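\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\AA{{\mathbf A}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\YY{{\mathcal Y}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Aff{\mathrm{Aff}}
\def\Nm{\mathrm{Nm}}
\def\cd{\mathrm{cd}}
\def\sol{\mathrm{sol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Optimal divisibility of polarization degrees]
{Optimal divisibility of polarization degrees in isogeny classes of
abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For a number field $F$, write $F^\sol$ for the compositum of its finite
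solvable Galois extensions. This field contains
$F^{(\ell)}=F(\mu_{\ell^\infty})$ for every prime $\ell$. The results of
\S\ref{appsect} (Theorem \ref{eulerthm} and Proposition \ref{upper})
have the following consequence.

\begin{thm}
\label{thm1}
Suppose $n>1$ is a squarefree integer. There is a constant $g_0$,
depending only on $n$, such that for every $g\ge g_0$ and every number
field $F$ there are infinitely many $g$-dimensional abelian varieties
$A$ over $\Q$, pairwise non-isogenous over $\bar\Q$, for which:
\begin{enumerate}
\item[(a)] $\End(A_{\bar\Q})=\Z$;
\item[(b)] $n^{2\lfloor g/2\rfloor}$ divides the degrees of all
$F^\sol$-polarizations in the $F^\sol$-isogeny class of $A$.
\end{enumerate}
The exponent is optimal: for every prime $\ell$, every $g$-dimensional
isogeny class over a field of characteristic zero contains a
polarization whose degree is not divisible by
$\ell^{2\lfloor g/2\rfloor+1}$.
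\end{thm}

\begin{cor}
\label{cor1}
Suppose $F$ is a number field and $r>1$ is an integer whose prime
factors divide $n$. Let $a$ be the largest exponent in the prime
factorization of $r$, and suppose $g\ge g_0$. There is a
$g$-dimensional isogeny class over $F$ in which all polarization degrees
are divisible by $r^2$ if and only if $g\ge 2a$.

In particular, for all but finitely many such $r$ the least dimension of
such a class is exactly $2a$, and it is attained by an absolutely simple
abelian variety defined over $\Q$.
\end{cor}

Theorem \ref{eulerthm} is derived from Theorem \ref{method}, which turns
a suitable lattice with a finite group action into absolutely simple
abelian varieties. We apply it to the even Clifford algebra of a root
lattice.

Over an algebraically closed field, an isogeny always leads to a
principal polarization (\cite{Mumford}, \S 23). Isogeny classes in which
a given odd prime $\ell$ divides all polarization degrees were found by
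Silverberg and Zarhin \cite{SZ1} in positive characteristic, and then by
Howe \cite{Howe}, in dimension $\ell-1$, over number fields and many
other fields. For abelian surfaces over $\Q$, see also the parity
criterion in Lemma 5.3 of \cite{BS}.

The closest earlier result is Theorem 1.1 of Silverberg and Zarhin
\cite{SZ2}. Given $F$ and $r$, it provides an isogeny class over $F$ in
which $r^2$ divides all polarization degrees, and the $\ell$-part of this
divisibility persists over $F^{(\ell)}$. Let $n$ be the product of the
primes dividing $r$ (with $n=6$ if $r$ is a power of $2$). Their examples
have dimension $g>(n-1)a$ and give divisibility by $n^{2g/(n-1)}$ at the
primes dividing $r$, which is optimal only when $n=3$. Like the examples
of \cite{SZ1} and \cite{Howe}, they are twists of powers of elliptic
curves. Theorem \ref{thm1} gives the best possible exponent in every
large dimension, with absolutely simple varieties, and with $F^\sol$ in
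place of $F^{(\ell)}$.

Several ingredients are borrowed. The use of Jordan--H\"older factors is
due to Howe \cite{Howe}, and the use of representations of finite groups
without self-dual lattices comes from \cite{SZ1} and \cite{SZ2}. Lattices
in the basic spin representations were studied by Gow \cite{Gow}. For
Prym varieties attached to a lattice with a group action see
\cite{Kanev}. Vanishing cycles are a classical tool for controlling
invariant lattices (see \cite{Janssen}) and endomorphisms (see, for
example, \S 5.5 of \cite{DK}).

We do not treat $g<g_0$, and the $g_0$ given by our proof is very large.
Some dependence on $n$ is to be expected. Without it, the least degree of
a polarization would be unbounded on abelian varieties of a fixed
dimension over $\Q$; compare the uniformity conjectures in \cite{Remond}.

\section{Notation}

We fix $\bar\Q\subset\C$. Homology and monodromy refer to complex points.
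Euler's function is denoted by $\varphi$. For a $\Z$-module $M$ put
$M_\ell=M\otimes\Z_\ell$. The dual of a $\Z_\ell$-lattice $T$ with respect
to a given non-degenerate pairing is written $T^*$.

Suppose $G$ is a finite group. For a representation $D$ of $G$ over a
field and a subgroup $I$, put
$$\cd_I(D)=\dim D-\dim D^I.$$
A {\em $G$-curve} is a smooth projective geometrically connected curve
$X$ with a faithful action of $G$ defined over the ground field. For a
geometric point $b$ of $X/G$, let $G_b$ be the stabilizer of a point above
$b$. It is cyclic and well defined up to conjugacy. We call $b$ a
{\em branch point} if $G_b\ne1$.

Suppose $B$ is an abelian variety over $F^\sol$ and $\LL$ is an invertible
sheaf on $B_{\bar\Q}$ whose associated homomorphism $\phi_\LL$ is defined
over $F^\sol$. Then $\deg\phi_\LL=\chi(\LL)^2$. If $\chi(\LL)\neq0$, the
Weil pairing $E^\LL$ on $T=T_\ell(B)$ is non-degenerate and
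$\Gal(\bar\Q/F^\sol)$-invariant, and $\#(T^*/T)$ is the $\ell$-part of
$\chi(\LL)^2$ (\cite{Mumford}, \S\S 16, 20).

\section{Algebra}
\label{algsect}

\begin{defn}
Suppose $G$ is a finite group and $L$ is a $\Z[G]$-lattice with a positive
definite $G$-invariant symmetric pairing $L\times L\to\Z$, such that
$V=L\otimes\Q$ is absolutely simple. We call $L$ {\em balanced at $\ell$}
if $\ell L_\ell^*\subseteq L_\ell$ and
$$D_0=L_\ell/\ell L_\ell^*,\qquad D_1=L_\ell^*/L_\ell$$
are non-isomorphic simple $\F_\ell[G]$-modules of the same dimension.
\end{defn}

In this situation every Jordan--H\"older factor of a quotient of two
$G$-stable lattices in $V_\ell$ is $D_0$ or $D_1$. The pairing on $L$
induces non-degenerate pairings on $D_0$ and $D_1$, so both are self-dual.

\begin{lem}
\label{noselfdual}
Suppose $L$ is balanced at $\ell$ and $M$ is a $G$-stable
$\Z_\ell$-lattice in $V_\ell$. Then $M^*$ is not a scalar multiple of $M$.
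\end{lem}

\begin{proof}
After scaling, $M\subseteq L_\ell\subseteq L_\ell^*\subseteq M^*$. The
modules $L_\ell/M$ and $M^*/L_\ell^*$ are dual, so they have the same
Jordan--H\"older factors. Hence $D_0$ has even multiplicity in $M^*/M$ and
$D_1$ has odd multiplicity. In $\ell^{-k}M/M$ both have multiplicity $k$.
\end{proof}

Suppose $N\ge4$ is even. Let $R=\{x\in\Z^N\mid\sum x_i=0\}$, with the
quadratic form $Q(x)=\frac12\sum x_i^2$. Let $C(R)=C_0(R)\oplus C_1(R)$ be
its Clifford algebra, and let $z\mapsto z^t$ be the anti-automorphism that
fixes $R$. We use the following facts (\cite{Knus}, Ch.~IV). The even
Clifford algebra of a non-degenerate form of odd rank over $\Q$ is central
simple. The Clifford algebra of a unimodular quadratic form of even rank
is an Azumaya algebra. Over an algebraically closed field of any
characteristic the latter is $\End(S^+\oplus S^-)$, where
$\dim S^+=\dim S^-$, even elements preserve $S^+$ and $S^-$, and odd
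elements interchange them.

The roots $\alpha\in R$ satisfy $\alpha^2=Q(\alpha)=1$. Let $\Gamma$ be the
group that they generate in $C(R)$. We have $\gamma^t=\gamma^{-1}$ for
$\gamma\in\Gamma$. Sending $\alpha$ to the reflection
$x\mapsto-\alpha x\alpha$ defines a surjection $\Gamma\to S_N$. Its kernel
consists of even central elements, hence of scalars, so it is $\{\pm1\}$.
The subgroup $\Gamma_0$ of even elements spans $C_0(R)$. Put
\begin{equation}
\label{GL}
G=\{(\gamma,\gamma')\in\Gamma\times\Gamma\mid
\gamma\gamma'\in\Gamma_0\}/\{\pm(1,1)\},\qquad L=C_0(R),
\end{equation}
and let $G$ act on $L$ by $z\mapsto\gamma z\gamma'^{-1}$. The algebra
$V=L\otimes\Q$ is central simple, so $V$ is an absolutely simple
$G$-module. With $\mathrm{trd}$ denoting its reduced trace, the pairing
$(z,z')=\mathrm{trd}(zz'^t)$ is integral on $L$ and $G$-invariant. If an
element is expanded in monomials in an orthogonal basis of $R\otimes\Q$,
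then its reduced trace is $2^{(N-2)/2}$ times the constant term. Thus
these monomials are orthogonal and the pairing is positive definite.

\begin{prop}
\label{clifford}
If the prime $\ell$ divides $N/2$ exactly once, then $L$ is balanced at
$\ell$, and $\dim D_0=\dim D_1=2^{N-3}$.
\end{prop}

\begin{proof}
Let $R'=\{x\in R_\ell\mid x_N=0\}$ and $v=(1,\dots,1,1-N)$. Since
$\ell\nmid N-1$, the lattice $R'$ is unimodular of even rank $N-2$ and
$R_\ell=R'\perp\Z_\ell v$. The number $Q(v)=N(N-1)/2$ has $\ell$-adic
valuation $1$. We have
$$L_\ell=C_0(R')\perp C_1(R')v.$$
The reduced trace pairing of the Azumaya algebra $C(R')$ is perfect on
each of $C_0(R')$ and $C_1(R')$. Our pairing agrees with it on the first
summand, and is $Q(v)$ times it on the second. Therefore
$$L_\ell^*=C_0(R')\perp\ell^{-1}C_1(R')v.$$
Put $\bar R=R_\ell/(\ell R_\ell+\Z_\ell v)\cong R'/\ell R'$. Modulo $\ell$,
the vector $v$ has square zero and anticommutes with $R$. So
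$$D_0\cong C_0(\bar R),\qquad D_1\cong C_1(\bar R),$$
where $(\gamma,\gamma')$ acts by $z\mapsto\gamma z\gamma'^{-1}$, up to a
sign on $D_1$ when $\gamma$ is odd.

Over $\bar\F_\ell$ these modules are $\End(S^+)\oplus\End(S^-)$ and
$\Hom(S^+,S^-)\oplus\Hom(S^-,S^+)$. As $\Gamma_0$ spans $C_0(\bar R)$, the
four summands are simple and pairwise non-isomorphic under
$\Gamma_0\times\Gamma_0$. A pair of odd elements interchanges the two
summands of $D_0$, and also those of $D_1$. The result follows.
\end{proof}

Fix a root $\alpha$. There are two embeddings $j_\pm:S_N\to G$, given by
$$j_+(x)=(\gamma,\gamma),\qquad j_-(x)=(\gamma,\alpha\gamma\alpha),$$
where $\gamma\in\Gamma$ lifts $x$. Suppose $1\le c<N$ and $\gcd(c,N)=1$.
Let $x_c\in S_N$ have two cycles, of lengths $c$ and $N-c$, and let
$I_c^\pm$ be the group generated by $j_\pm(x_c)$. Its order
$k_c=c(N-c)$ is prime to $N$, and in particular is odd.

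\begin{lem}
\label{fixed}
Suppose $\ell$ divides $N/2$ exactly once.
\begin{enumerate}
\item[(i)] The numbers $\cd_{I_c^\pm}(D_i)$ are even and independent of
$\ell$, and $\cd_{I_c^-}(D_i)=\cd_{I_c^+}(D_{1-i})$.
\item[(ii)] $\cd_{I_c^+}(D_1)-\cd_{I_c^+}(D_0)=\varphi(k_c)$.
\item[(iii)] If $N-1$ is a prime congruent to $3$ modulo $4$, then
$$\cd_{I_1^+}(D_0)+\cd_{I_1^+}(D_1)\equiv2\pmod4.$$
\end{enumerate}
\end{lem}

\begin{proof}
An element of odd order prime to $\ell$ acts semisimply on the self-dual
module $D_i$, and its eigenvalues other than $1$ come in inverse pairs.
This gives evenness. Right multiplication by $\alpha$ maps $C_i(\bar R)$
onto $C_{1-i}(\bar R)$ and carries the action of $j_-(x_c)$ to that of
$j_+(x_c)$.

Let $x$ be a power of $x_c$. Then $j_+(x)$ acts on $C(\bar R)$ by the
algebra automorphism induced by $x$. The associated graded algebra is the
exterior algebra of $\bar R$, and $\bar R$ is the space of vectors of sum
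zero in $\F_\ell^N$, modulo constants. Hence the Brauer characters
$\beta_i$ of $D_i$ satisfy
$$(\beta_0\pm\beta_1)(j_+(x))=\prod_\zeta(1\pm\zeta),$$
where $\zeta$ runs over the complex eigenvalues of the permutation matrix
of $x$, with two copies of $1$ omitted. This does not depend on $\ell$, and
averaging over $x$ completes the proof of (i).

The product $\prod(1-\zeta)$ equals $c(N-c)=k_c$ if $x$ generates
$\langle x_c\rangle$. Otherwise $x$ has more than two cycles and the
product vanishes. Its average is therefore $\varphi(k_c)$, which is (ii).

If $c=1$ and $q=N-1$ is prime, then $\prod(1+\zeta)$ is $2^{q-1}$ for $x=1$
and is $1$ otherwise. So the sum in (iii) is $(q-1)(2^{q-1}-1)/q$.
\end{proof}

\begin{lem}
\label{chooseN}
Suppose $n$ is even and squarefree. There is an even $N\ge4$ such that:
\begin{enumerate}
\item[(i)] each prime factor of $n$ divides $N/2$ exactly once;
\item[(ii)] $N-1$ is a prime congruent to $3$ modulo $4$;
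\item[(iii)] the greatest common divisor of the numbers $\varphi(k_c)$
is $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma 1 of \cite{HB} implies the following. If $16\mid m$ and both $u$ and
$(u-1)/2$ are integers prime to $m$, then there are infinitely many primes
$q\equiv u\pmod m$ for which all prime factors of $(q-1)/2$ exceed
$q^{1/5}$. Take $m=4n^2$ and $u=2n-1$, choose such a $q$ large, and let
$N=q+1$. Then (i) and (ii) hold.

All the $\varphi(k_c)$ are even, and $\varphi(k_1)=q-1\equiv2\pmod 4$.
Let $p$ be an odd prime factor of $q-1$. If $p\mid\varphi(c)$, then $c$ is
divisible by $p^2$ or by a prime of the form $jp+1$. So the number of
$c<N$ with $p\mid\varphi(c)\varphi(N-c)$ is at most
$$2\Bigl(\frac N{p^2}+\sum_{j\le N}\frac N{jp}\Bigr)
\le\frac{2N(2+\log N)}{q^{1/5}}.$$
For large $q$ this is less than $\varphi(N)$. Thus $p\nmid\varphi(k_c)$ for
some $c$ prime to $N$.
\end{proof}

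\section{Families of $G$-curves}

In this section $G$ is any finite group. Write $\Aff(k)$ for the group of
invertible affine transformations of $\Z/k\Z$.

\begin{prop}
\label{basecurve}
Suppose $I_1,\dots,I_s$ are non-trivial subgroups of $G$, and each $I_i$ is
the image of the translations under an embedding $\Aff(\#I_i)\to G$. Then
there is a $G$-curve $X$ over $\Q$ with exactly $2s$ branch points, all
rational, two for each index $i$, the two having stabilizers conjugate to
$I_i$. Moreover $X/G$ has a rational point that is not a branch point.
\end{prop}

\begin{proof}
Let $K=\Q(t)$ and $K_i=\Q((t-i))$ for $0\le i\le s$. The extension of $K_i$
generated by all $k$-th roots of $t-i$ has group $\Aff(k)$, and its inertia
group consists of the translations. So for $i\ge1$ there is a $G$-torsor
$\tau_i$ over $K_i$ with inertia group $I_i$. Let $\tau_0$ be the trivial
torsor over $K_0$.

Let $m=\#G$, and let $W$ be the open subset of the regular representation
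on which the coordinates are distinct. The group $G$ acts freely on $W$.
A primitive element of the \'etale algebra of $\tau_i$ exhibits $\tau_i$
as the fiber of $W\to W/G$ over a $K_i$-point $z_i$. A general linear
projection gives a finite $\Q$-morphism $\pi:W/G\to\AA^m$ that is \'etale
at all the $z_i$. By the inverse function theorem and Krasner's lemma,
every point of $K_i^m$ near $\pi(z_i)$ lifts to a $K_i$-point of $W/G$
whose fiber is isomorphic to $\tau_i$.

Choose $z\in K^m$ close to every $\pi(z_i)$, and $\eta\in K^\times$ close to
$0$ in every $K_i$. Then $z+\eta y$ is close to every $\pi(z_i)$, for all
$y\in\Q^m$. By Hilbert's irreducibility theorem, with $t$ as an additional
variable, we can choose $y$ so that the fiber of $W\to\AA^m$ over
$z+\eta y$ is the spectrum of a field. This field embeds in $K_0$, so it
is the function field of a $G$-curve $X'$ over $\Q$. The curve $X'/G$ has
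distinct rational points $b_0,\dots,b_s$ with $G_{b_0}=1$ and
$G_{b_i}=I_i$ for $i\ge1$.

It remains to remove the other branch points. By weak approximation and
Krasner's lemma there is a cover of $X'/G$ of degree $m$, defined over
$\Q$, that is totally ramified over $b_0$ and over the unwanted branch
points, and that has two rational points, of ramification indices $1$ and
$m-1$, over each of $b_1,\dots,b_s$. Let $X$ be the normalized pull-back of
$X'$. It is geometrically connected, because over $b_0$ one cover is
totally ramified and the other is unramified. By Abhyankar's lemma, a
ramification index $e$ replaces a stabilizer by its subgroup of $e$-th
powers. So $X$ has the stated properties.
\end{proof}

\begin{defn}
A $G$-curve $X$ over $\Q$ is {\em $n$-admissible} if its branch points are
rational, its stabilizers have order prime to $2n$, and $X/G$ has a
rational point that is not a branch point.
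\end{defn}

\begin{prop}
\label{family}
Suppose $X$ is $n$-admissible, and an integer $w_b\ge0$ is given for each
branch point $b$. For every sufficiently large integer $d$ there are a
dense open subset $U$ of an affine space over $\Q$, a smooth projective
family of $G$-curves $\YY_U\to U$, and an equivariant morphism
$\YY_U\to X$, with the following properties. Let $Y$ be any complex fiber,
$p:Y\to X$ the induced map, $\Lambda$ the kernel of $p_*$ on $H_1(Y,\Z)$,
and $\Pi\subseteq\Aut(H_1(Y,\Z))$ the monodromy group.
\begin{enumerate}
\item[(a)] The degree $e$ of $p$ is prime to $n$, and the genus of $Y/G$
exceeds that of $X/G$ by $d$. Over a branch point $b$ there are $w_b+1$
points of $Y/G$, each with stabilizer conjugate to $G_b$.
\item[(b)] There is a subset $\Delta\subseteq\Lambda$, stable under $G$,
$\Pi$ and $-1$, such that $\Pi$ is transitive on $\Delta/\{\pm1\}$ and is
generated by the maps $1+\nu_\delta$ for $\delta\in\Delta$, where
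$$\nu_\delta(\lambda)=\sum_{\sigma\in G}
\langle\lambda,\sigma\delta\rangle\,\sigma\delta$$
and $\langle\ ,\ \rangle$ is the intersection pairing. Further,
$\nu_\delta^2=0$.
\item[(c)] $\Delta$ spans $\Lambda_\ell$ for every prime $\ell\mid n$.
\item[(d)] $\Pi$ has a perfect subgroup $\Pi'$ whose $\Z$-span in
$\End(H_1(Y,\Z))$ contains $\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X_0=X/G$. Let $b_0\in X_0(\Q)$ be a point that is not a branch point,
and let $Z$ consist of $b_0$ and the branch points. A superscript $\circ$
will denote the part of a variety that lies over $X_0-Z$.

Fix a prime $e$ larger than $11$, $n$ and all the numbers $(w_b+1)\#G$.
Modulo an odd number, every residue is a sum of two units. So for each
branch point $b$ we can write $e=e_{b,0}+\dots+e_{b,w_b}$ with positive
integers $e_{b,j}$ prime to $\#G_b$. Let $1\le\theta\le e-1$. With $t$ a
local parameter at the point in question, put
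$$f_b=\prod_{j=0}^{w_b}\bigl((y-j)^{e_{b,j}}-t\bigr),\qquad
f_{b_0}=y(y-t^\theta)\prod_{j=2}^{e-1}(y-j).$$
Let $\mathcal M=\mathcal O_{X_0}(mb_0)$ with $m$ large, and trivialize it
near $Z$. Let $\AA$ be the affine space of sections of
$\mathcal M\boxtimes\mathcal O(e)$ on $S=X_0\times\P^1$ that are congruent
to $f_b$ modulo $t^{2e}$ for every $b\in Z$. It is non-empty and defined
over $\Q$. The sections of $\mathcal M(-2eZ)$, and those of
$\mathcal O(e)$, restrict surjectively to any subscheme of length at most
$12$. Therefore:
\begin{equation}
\label{jets}
\text{the $5$-jets of $f\in\AA$ at two distinct points of $S^\circ$
can be prescribed freely.}
\end{equation}

Let $\YY$ be the normalization of the pull-back to $X$ of the universal
zero locus in $\AA\times S$. It is projective over $\AA$, with
one-dimensional fibers. By \eqref{jets}, $\YY^\circ$ is a bundle of affine
spaces over $X^\circ\times\P^1$. In particular $\YY$ is geometrically
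irreducible.

Near the point $y=j$ over a branch point $b$, the universal zero locus has
equation $t=(\text{unit})\cdot(y-j)^{e_{b,j}}$. Near the point $y=0$ over
$b_0$, it is defined by a quadratic polynomial in $y$ whose discriminant is
$t^{2\theta}$ times a unit, since $\theta<e$. So there it has two smooth
branches with contact of order $\theta$. At the other points over $b_0$ it
is \'etale over $\AA\times X_0$. It follows that $\YY\to\AA$ is smooth at
all points over $Z$. Over $\C$, the point $y=2$ above $b_0$ gives a section
of $\YY\to\AA$, so the fibers are connected, by Stein factorization. Let $U$
be the open set over which $\YY$ is smooth. It is non-empty by
\eqref{jets}.

(a) By adjunction, $Y/G$ has genus
$$1+e(\mathrm{genus}(X_0)-1)+(e-1)m-\theta.$$
As $m$ and $\theta$ vary, this takes every sufficiently large value. The
statement on stabilizers follows from Abhyankar's lemma.

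(b) From now on we work over $\C$. Let $\Sigma$ be the set of pairs
$(f,P)\in\AA\times(X^\circ\times\P^1)$ such that the curve $f=0$ is singular
at the image of $P$. By \eqref{jets} it is a bundle of affine spaces over
$X^\circ\times\P^1$, so it is irreducible, of dimension $\dim\AA-1$. Its
image is $\AA-U$. Again by \eqref{jets}, the $f$ having two singular points
in $S^\circ$, or a singular point in $S^\circ$ other than a node, lie in a
closed set of codimension at least $2$. Remove from $\AA$ this set and the
singular locus of the hypersurface $\AA-U$, and call the result $\AA'$.
Each fiber of $\YY$ over $\AA'-U$ has one free $G$-orbit of nodes and no
other singularity. These nodes form a connected covering space of
$\AA'-U$, since they form an open subset of $\Sigma$.

We now apply Picard--Lefschetz theory (\cite{Voisin}, Ch.~3). A path in $U$
from the base point to a point of $\AA'-U$, together with a node of the
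fiber there, determines a vanishing cycle $\delta\in H_1(Y,\Z)$ up to sign.
Let $\Delta$ be the set of all these. They lie in $\Lambda$, since $p$
extends to $\YY$. The cycles belonging to one path are the $\sigma\delta$
for $\sigma\in G$. They are disjoint, so $\nu_\delta^2=0$, and the
corresponding meridian acts by $1+\nu_\delta$ (with the appropriate sign
convention for the pairing). The meridians generate $\pi_1(U)$. Given two
vanishing cycles, join their nodes by a path in the covering space above,
and push its projection off $\AA'-U$. This produces a loop in $U$ that
carries one cycle to the other, up to sign.

(c) Suppose $\xi\in H^1(Y,\F_\ell)$ vanishes on $\Delta$. By (b) it is
$\Pi$-invariant. Let $\pi:\YY'\to\AA'$ be the restriction of the family.
The first cohomology of a nodal fiber is the annihilator, in that of a
nearby smooth fiber, of the cycles that vanish there. So $\xi$ defines a
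global section of $R^1\pi_*\F_\ell$. As $\pi$ has connected fibers and a
section, the Leray spectral sequence shows that $\xi$ extends to a class in
$H^1(\YY',\F_\ell)$.

The complement of $\YY'^\circ$ in the smooth variety $\YY^\circ$ has
codimension at least $2$. Hence
$H^1(\YY'^\circ,\F_\ell)=H^1(X^\circ,\F_\ell)$, and the restriction of $\xi$
to $Y^\circ$ is pulled back from $X^\circ$. Thus $e\xi=p^*p_*\xi$ on
$Y^\circ$. The same holds on $Y$, since restriction to $Y^\circ$ is injective
on $H^1$. As $\ell\nmid e$, the class $\xi$ vanishes on $\Lambda$. Since
$\Lambda$ is a direct summand of the abelian group $H_1(Y,\Z)$, Nakayama's
lemma gives (c).

(d) By \eqref{jets} there is an $f\in\AA$ with exactly one singular point in
$S^\circ$, where its $5$-jet is $y^2-t^5$ in local coordinates. Adding small
multiples of sections with jets $1,t,t^2,t^3$ gives a miniversal deformation
of this $A_4$ singularity inside $\AA$. The complement of its discriminant
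has fundamental group the braid group $B_5$, and the standard generators are
meridians whose vanishing cycles form a chain (\cite{AGV}, Ch.~2--3). The
$G$-cover is trivial near the singular point. Lifting the chain to one
sheet gives $\delta_1,\dots,\delta_4\in\Delta$ such that
$\langle\delta_i,\sigma\delta_j\rangle$ is $\pm1$ if $\sigma=1$ and
$|i-j|=1$, and is $0$ otherwise. Put $\nu_i=\nu_{\delta_i}$. Then
$\nu_i\nu_j=0$ for $|i-j|\ne1$, and $\nu_1\nu_2\nu_1=-\nu_1$.

The commutator subgroup of $B_5$ is perfect \cite{GorinLin}. So the normal
closure $\Pi'$ of its image in $\Pi$ is perfect. For $|i-j|>1$ the group
$\Pi'$ contains $(1+\nu_i)(1+\nu_j)^{-1}=1+\nu_i-\nu_j$. The span of $\Pi'$
therefore contains
$$(\nu_1-\nu_4)(\nu_2-\nu_4)(\nu_1-\nu_4)=-\nu_1.$$
Being stable under conjugation by $\Pi$, it contains every $\nu_\delta$,
and hence $\Pi$.
\end{proof}

In the setting of Proposition \ref{family}, for a representation $D$ of $G$
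over a field put
\begin{equation}
\label{hdef}
h(D)=2d\dim D+\sum_b w_b\,\cd_{G_b}(D).
\end{equation}

\begin{lem}
\label{projective}
Suppose $\ell\mid n$. Then $\Lambda_\ell$ is a projective
$\Z_\ell[G]$-module, and the intersection pairing is perfect on it. If $D$
is a finite-dimensional representation of $G$ over $\F_\ell$ or $\Q_\ell$,
then $\dim(\Lambda_\ell\otimes D)^G=h(D)$.
\end{lem}

\begin{proof}
Triangulate $X/G$ so that $Y\to X/G$ is unramified away from the vertices,
and lift the triangulation to $X$ and $Y$. The stabilizers have order prime
to $\ell$, so the chain groups over $\Z_\ell$ are projective
$\Z_\ell[G]$-modules. The transfer $p^*$ satisfies $p_*p^*=e$, which is a
unit. Hence the kernel $K_\bullet$ of $p_*$ is a direct summand of the chain
complex of $Y$, and its only homology is $\Lambda_\ell$, in degree $1$. We
obtain an exact sequence
$$0\to K_2\to\ker(K_1\to K_0)\to\Lambda_\ell\to0$$
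of lattices whose first two terms are projective. The $\Z_\ell$-dual of
$K_2$ is also projective, so the dual sequence splits. Thus the sequence
itself splits, and $\Lambda_\ell$ is projective. The pairing is perfect on
$\Lambda_\ell$ because $H_1(Y,\Z_\ell)=\Lambda_\ell\perp p^*H_1(X,\Z_\ell)$.

Counting simplices and using Proposition \ref{family}(a), we find that
$$[\Lambda_\ell]=2d\,[\Z_\ell[G]]+
\sum_b w_b\bigl([\Z_\ell[G]]-[\Z_\ell[G/G_b]]\bigr)$$
in the Grothendieck group of projective modules. Since
$(\Z_\ell[G/I]\otimes D)^G\cong D^I$, the formula follows.
\end{proof}

\begin{prop}[see \cite{SerreMW}]
\label{special}
Suppose $F$ is a number field. There is a point of $U(\Q)$, with fiber $Y$,
such that for every prime $\ell\mid n$ the image of $\Gal(\bar\Q/F)$ in the
automorphism group of $T_\ell(\mathrm{Jac}(Y))=H_1(Y,\Z_\ell)$ contains
$\Pi$.
\end{prop}

\begin{proof}
The image of the \'etale fundamental group of $U_F$ is a compact
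$\ell$-adic Lie group containing $\Pi$. By \S 10.6 of \cite{SerreMW}, it is
equal to the image of $\Gal(\bar\Q/F)$ at all points of $U(F)$ outside a
thin set. The $\Q$-points of a thin set over $F$ form a thin set over $\Q$
(\cite{SerreGT}, Prop.~3.2.1). Only finitely many $\ell$ are involved, so
Hilbert's irreducibility theorem provides the point.
\end{proof}

\section{A general method}

\begin{thm}
\label{method}
Suppose $n>1$, and $L$ is a $\Z[G]$-lattice that is balanced at every prime
dividing $n$. Let $V=L\otimes\Q$. Suppose $X$ is an $n$-admissible
$G$-curve, with integers $w_b\ge0$ attached to its branch points. Suppose
$d>0$ is large enough for Proposition \ref{family}, and define $h$ by
\eqref{hdef}. Then for every number field $F$ there is an abelian variety
$A$ over $\Q$ such that:
\begin{enumerate}
\item[(a)] $\dim A=h(V)/2$ and $\End(A_{\bar\Q})=\Z$;
\item[(b)] if $\ell\mid n$, if $B$ is $F^\sol$-isogenous to $A$, and if $\LL$
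is an invertible sheaf on $B_{\bar\Q}$ with $\phi_\LL$ defined over
$F^\sol$, then $\chi(\LL)^2$ is divisible by
$\ell^{\min(h(D_0),h(D_1))}$.
\end{enumerate}
Here $h(V)=h(D_0)+h(D_1)$ for every $\ell\mid n$.
\end{thm}

\begin{proof}
The last assertion holds because $\ell\nmid\#G_b$. Choose $Y$ over $\Q$ as
in Proposition \ref{special}. Let $A$ be the image of the endomorphism
$$\Nm\circ\bigl((e-p^*p_*)\otimes1\bigr),\qquad
\Nm=\sum_{\sigma\in G}\sigma\otimes\sigma,$$
of the abelian variety $\mathrm{Jac}(Y)\otimes_\Z L$. Fix $\ell\mid n$, and
for a $\Z_\ell[G]$-module $M$ put
$$\HH(M)=(\Lambda_\ell\otimes_{\Z_\ell}M)^G.$$
Then $T_\ell(A)\otimes\Q_\ell=\HH(V_\ell)$, and both the Galois group and
$\Pi$ act on it through $\Lambda_\ell$. By Lemma \ref{projective}, we have
$\dim A=h(V)/2$, the functor $\HH$ is exact, and
$\HH(M)=\Nm(\Lambda_\ell\otimes M)$.

We first determine the $\Pi$-stable submodules. For $\delta\in\Delta$ define
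$$\kappa_\delta:\HH(V_\ell)\to V_\ell,\qquad
\sum\lambda_i\otimes v_i\mapsto\sum\langle\lambda_i,\delta\rangle v_i.$$
For $z\in\HH(V_\ell)$, $\pi\in\Pi$ and $\sigma\in G$ we have
$$\kappa_{\pi\delta}(\pi z)=\kappa_\delta(z),\qquad
\kappa_{\sigma\delta}(z)=\sigma\kappa_\delta(z),\qquad
\nu_\delta(z)=\Nm(\delta\otimes\kappa_\delta(z)).$$
Suppose $T\subseteq\HH(V_\ell)$ is a $\Pi$-stable $\Z_\ell$-submodule. By the
first identity and Proposition \ref{family}(b), the module
$M=\kappa_\delta(T)$ does not depend on $\delta$. By the second it is
$G$-stable. By the third, $T$ contains $\Nm(\delta\otimes M)$ for all
$\delta$, so $T\supseteq\HH(M)$ by Proposition \ref{family}(c). On the other
hand, the functionals $\langle\ ,\delta\rangle$ span the dual of
$\Lambda_\ell$, so $T\subseteq\Lambda_\ell\otimes M$. Therefore
\begin{equation}
\label{lattices}
T=\HH(M).
\end{equation}
If $T$ is a lattice, then $M$ is finitely generated and non-zero, so it is a
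lattice in the simple module $V_\ell$. The same argument applies to
subspaces after extending scalars to $\bar\Q_\ell$. It shows that $\Pi$ acts
absolutely irreducibly on $\HH(V_\ell)$.

An endomorphism of $A_{\bar\Q}$ commutes with a subgroup of finite index in
the Galois image. So for each $\delta$ it commutes with
$(1+\nu_\delta)^k=1+k\nu_\delta$ for some $k>0$. Hence it commutes with $\Pi$
and acts as a scalar. This proves (a).

Let $E$ be the pairing on $\HH(V_\ell)$ obtained by dividing the tensor
product pairing by $\#G$. It is $\Pi$-invariant. For $z\in\HH(V_\ell)$, the
number $E(z,\Nm\,z')$ is the tensor product pairing of $z$ and $z'$. Since
the pairing on $\Lambda_\ell$ is perfect, the dual of $\HH(M)$ with respect
to $E$ is $\HH(M^*)$, for every $G$-stable lattice $M$.

Now take $B$ and $\LL$ as in (b). We may assume $\chi(\LL)\ne0$. The image
of $\Gal(\bar\Q/F^\sol)$ is normal in that of $\Gal(\bar\Q/F)$, with
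prosolvable quotient, so it contains the perfect group $\Pi'$. Use the
isogeny to view $T=T_\ell(B)$ as a lattice in $\HH(V_\ell)$. Then $\Pi'$
preserves $T$ and $E^\LL$. By Proposition \ref{family}(d), the lattice $T$ is
$\Pi$-stable and $\Pi'$ acts absolutely irreducibly. So $T=\HH(M)$ by
\eqref{lattices}, and $E^\LL=cE$ for some $c\in\Q_\ell^\times$.

The dual of $T$ with respect to $E^\LL$ is thus $T^*=\HH(M')$, where
$M'=c^{-1}M^*$. As $h(D_0)$ and $h(D_1)$ are positive, the exact functor
$\HH$ kills no non-zero quotient of two $G$-stable lattices in $V_\ell$.
Applying this to $M/(M\cap M')$, we deduce from $T\subseteq T^*$ that
$M\subseteq M'$. By Lemma \ref{noselfdual}, $M\ne M'$. So $D_0$ or $D_1$ is a
Jordan--H\"older factor of $M'/M$, and the order of $T^*/T=\HH(M'/M)$ is
divisible by $\ell^{h(D_0)}$ or by $\ell^{h(D_1)}$.
\end{proof}

\section{Application}
\label{appsect}

\begin{thm}
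\label{eulerthm}
Suppose $n>1$ is squarefree. There is a $g_0\ge2$ such that for every
$g\ge g_0$ and every number field $F$ there is a $g$-dimensional abelian
variety $A$ over $\Q$ for which:
\begin{enumerate}
\item[(a)] $\End(A_{\bar\Q})=\Z$;
\item[(b)] $n^{\lfloor g/2\rfloor}$ divides $\chi(\LL)$ whenever $B$ is
$F^\sol$-isogenous to $A$ and $\LL$ is an invertible sheaf on $B_{\bar\Q}$
with $\phi_\LL$ defined over $F^\sol$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $n$ by $2n$ if necessary, assume that $n$ is even. Choose $N$ as in
Lemma \ref{chooseN}, and define $G$ and $L$ by \eqref{GL}. By Proposition
\ref{clifford}, $L$ is balanced at every prime dividing $n$.

For $c<N$ prime to $N$, the group $\Aff(k_c)$ acts faithfully on the disjoint
union of $\Z/c\Z$ and $\Z/(N-c)\Z$, and translation by $1$ acts as $x_c$.
Composing with $j_\pm$, we see that Proposition \ref{basecurve} applies to
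the list of all the groups $I_c^\pm$. It gives an $n$-admissible $G$-curve
$X$. For each $I_c^\pm$ select one of the two corresponding branch points and
attach to it an integer $w_c^\pm\ge0$. Attach $0$ to the other.

Let $\epsilon\in\{0,1\}$. By Lemma \ref{chooseN}(iii) we can choose the
$w_c^\pm$ so that
$$\sum_c(w_c^+-w_c^-)\varphi(k_c)=2\epsilon.$$
Lemma \ref{fixed}(i) and (ii) now give, for every $\ell\mid n$,
$$h(D_0)=2^{N-2}d+s,\qquad h(D_1)=h(D_0)+2\epsilon,$$
where $s$ is an even integer independent of $\ell$ and $d$. Increasing both
$w_1^+$ and $w_1^-$ by $1$ leaves $\epsilon$ unchanged. By Lemma
\ref{fixed}(i) and (iii), it increases $s$ by a fixed number congruent to $2$
modulo $4$. So $s$ can be placed in any even residue class modulo $2^{N-2}$.

Fix one choice of the $w_c^\pm$ for each of the finitely many pairs
consisting of $\epsilon$ and such a class. For each choice, Theorem
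\ref{method} applies to all $d$ above a bound that does not depend on $F$.
Hence there is a $g_0$, depending only on $n$, such that for $g\ge g_0$ and
$\epsilon\equiv g\pmod2$ we can arrange that
$$h(D_0)=g-\epsilon=2\lfloor g/2\rfloor,\qquad h(D_1)=g+\epsilon.$$
The abelian variety given by Theorem \ref{method} then has dimension $g$ and
satisfies (a) and (b).
\end{proof}

The matching upper bound comes from a standard lattice argument; compare the
proof of Theorem 5.1 of \cite{SZ1}.

\begin{prop}
\label{upper}
Suppose $A$ is a $g$-dimensional abelian variety over a field $K$ of
characteristic zero, and $\ell$ is a prime. Some abelian variety
$K$-isogenous to $A$ has a $K$-polarization whose degree has $\ell$-adic
valuation at most $2\lfloor g/2\rfloor$.
\end{prop}

\begin{proof}
Let $\lambda$ be a $K$-polarization of $A$, with Weil pairing $E$. The Galois
group preserves $E$ up to units. Choose a lattice $T\supseteq T_\ell(A)$ that
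is maximal among the Galois-stable lattices on which $E$ is integral. The
pairing is also integral on $T+(\ell^{-1}T\cap\ell T^*)$. By maximality,
$\ell(T^*/T)$ has no element of order $\ell$, so $\ell T^*\subseteq T$.

As $E$ is alternating, $\#(T^*/T)=\ell^{2j}$ for an integer $j$ with
$0\le j\le g$. The pairing $\ell E$ is integral on $T^*$, and the dual of
$T^*$ with respect to it is $\ell^{-1}T$. So $\lambda$ descends to the
quotient of $A$ by $T/T_\ell(A)$, and $\ell\lambda$ descends to the quotient
by $T^*/T_\ell(A)$ (\cite{Mumford}, \S 23). The $\ell$-parts of the two
degrees are $\ell^{2j}$ and $\ell^{2(g-j)}$, and
$\min(j,g-j)\le\lfloor g/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
Theorem \ref{eulerthm}, for ample $\LL$, gives one variety satisfying (a) and
(b) of Theorem \ref{thm1}, and Proposition \ref{upper} gives the optimality.
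Suppose $A_1,\dots,A_k$ have been found. Choose a finite extension $F'$ of
$F$ over which each is isogenous to a principally polarized variety, and let
$A$ be given by Theorem \ref{eulerthm} for $F'$. Since
$F^\sol\subseteq F'^{\,\sol}$, it also satisfies (a) and (b) for $F$. If $A$
were isogenous to $A_i$ over $\bar\Q$, the group of homomorphisms between
them would be infinite cyclic, so an isogeny would be defined over an
extension of $\Q$ of degree at most $2$. This contradicts (b) for $F'$. We
therefore obtain infinitely many isogeny classes over $\bar\Q$.

In Corollary \ref{cor1}, if $g\ge2a$ then $r^2$ divides
$n^{2\lfloor g/2\rfloor}$, and Theorem \ref{thm1} provides the isogeny class.
Proposition \ref{upper} excludes every dimension less than $2a$. Finally,
only finitely many $r$ whose prime factors divide $n$ have $2a<g_0$.
\end{proof}

\end{document}
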